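\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}

\title{Abstract flows over time: All time horizons at once, and the necessity of switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kappmeier, Matuschke, and Peis proved a max flow/min cut theorem for flows over time in Hoffman's abstract networks, whose paths are only required to satisfy a switching property. We show that these networks admit a single flow over time that never waits, is integral for integral capacities, and is maximum for all time horizons simultaneously. This follows from a theory for several terminals, which includes an exact feasibility criterion for transshipments over time.

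We also prove the converse: temporally repeated flows are always optimal in a system of ordered sets only if its minimal paths form an abstract network. Finally, we compute a maximum flow and a minimum cut over time in strongly polynomial time from a membership oracle. For static maximum abstract flow our algorithm is combinatorial, which answers a question of McCormick.
\end{abstract}

\section{Introduction}

In a \emph{flow over time}, the elements of a network have transit times as well as capacities, and flow has to reach its destination before a given horizon. Ford and Fulkerson~\cite{ff} showed that an optimal solution is obtained by repeating one static flow for as long as possible. Much more is true in classical networks. One flow can be maximum for all horizons at once~\cite{gale,minieka}. The supplies and demands that several terminals can meet are described by a submodular function, a criterion of Klinz used by Hoppe and Tardos~\cite{ht}. Storage at intermediate nodes does not help, even in the presence of costs~\cite{fs}.

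Hoffman's \emph{abstract networks}~\cite{hoffman} dispense with the graph and keep only a system of ordered sets with a switching property. Kappmeier, Matuschke, and Peis~\cite{kmp} proved that, for one fixed horizon, a temporally repeated flow is again optimal and matches a minimum cut, whether or not flow may wait. They proposed this as the beginning of a theory of dynamic packing problems. Kappmeier~\cite{kappmeier} went on to lexicographically maximum and earliest arrival abstract flows, using a time expansion in which flow may wait. Variants with storage and path reversals have been studied for evacuation planning~\cite{pnd,pkd}. Waiting is a real issue here, because the time expansion without waiting is not an abstract network~\cite{kmp}.

The computation in~\cite{kmp} rests on the weakly polynomial algorithm of Martens and McCormick~\cite{mm}. It extends McCormick's algorithm for unweighted abstract flow~\cite{mccormick}, but needs a stronger oracle. McCormick raised the question of a strongly polynomial combinatorial algorithm for the unweighted problem. Matuschke~\cite{matuschke} found such an algorithm for shortest paths and left the flow problem open.

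\subsubsection{Our contribution}
We strengthen the theorem of~\cite{kmp} in three ways.
\begin{itemize}
\item \emph{All horizons, without waiting.} A single integral flow that never waits attains the minimum cut for every horizon (Theorem~\ref{thm:main}). More generally, waiting can be removed from any flow with several terminals, release times, deadlines, and costs (Theorem~\ref{thm:wait}). We also characterize the feasible transshipments (Theorem~\ref{thm:windows}).
\item \emph{The exact hypothesis.} Temporally repeated flows are optimal for all data if and only if the minimal paths satisfy the switching property (Theorem~\ref{thm:main}). In the model of~\cite{kmp}, the Ford--Fulkerson theorem therefore extends to no further packing problems, apart from adding redundant paths.
\item \emph{Strongly polynomial time.} A maximum flow and a minimum cut over time can be computed in strongly polynomial time from a membership oracle. The static maximum abstract flow problem reduces to $O(n\log n)$ classical maximum flow computations, where $n$ is the number of elements (Theorem~\ref{thm:algo}).
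\end{itemize}
Several of our tools have precedents. Lemmas~\ref{lem:order} and~\ref{lem:cut} are forms of results in~\cite{kmp}. Lemma~\ref{lem:labels}, and the use of a random threshold on its intervals, are due to Matuschke~\cite{matuschke}. We include short proofs of the forms we need. Theorem~\ref{thm:wait} extends the result of Fleischer and Skutella~\cite{fs} to abstract networks. Our algorithm shares its primal-dual outline with~\cite{mm} and uses cost scaling in the manner of R\"ock~\cite{roeck}. We do not claim the existence of earliest arrival flows \emph{with} waiting as new.

\subsubsection{Structure of this paper}
After recalling abstract flows, we state our results in Section~\ref{sec:time}. Section~\ref{sec:structure} collects structural lemmas. Section~\ref{sec:construct} constructs the flows and cuts, assuming that waiting can be removed, which we prove in Section~\ref{sec:wait}. Section~\ref{sec:necessity} shows that switching is necessary, and Section~\ref{sec:algo} contains the algorithm.

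\subsection*{Introduction to abstract flows}

A \emph{path system} $(E,\paths)$ consists of a set $E$ of $n$ \emph{elements} and a family $\paths$ of \emph{paths}, which are nonempty sequences of distinct elements. We also treat paths as sets, and write $<_P$ for the order of $P$. The parts of $P$ before and after $e\in P$ are $(P,e)$ and $(e,P)$; with $e$ included they are $[P,e]$ and $[e,P]$. We write $w(F)=\sum_{e\in F}w(e)$, use $F+f$ and $F-f$ for adding and removing an element, and let $\chi_e$ be a unit vector.

The system is an \emph{abstract network} if it has the \emph{switching property}: for all $P,Q\in\paths$ and $e\in P\cap Q$ there is a path
\[P\times_e Q\subseteq [P,e]\cup[e,Q].\]
A path is \emph{minimal} if no other path is a subsequence of it. A \emph{membership oracle} receives $F\subseteq E$ and returns a path contained in $F$, with its order, or reports that there is none.

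Given capacities $c\in\R_+^E$, a \emph{static flow} is a vector $x\in\R_+^\paths$ with $\sum_{P\ni e}x(P)\le c(e)$ for all $e$. For $\tau\in\R_+^E$ and $T\ge0$ we consider the dual linear programs
\begin{equation}\label{eq:static}
\begin{aligned}
\val(T)&=\max\Big\{\sum_{P\in\paths}(T-\tau(P))\,x(P) : x\text{ a static flow}\Big\}\\
&=\min\big\{c\cdot y : y\in\R_+^E,\ \tau(P)+y(P)\ge T\text{ for all }P\in\paths\big\}.
\end{aligned}
\end{equation}
Optimal solutions $x$ and $y$ form an \emph{optimal pair for $(\tau,T)$}. The case $\tau=0$, $T=1$ is the \emph{maximum abstract flow problem}.

\section{Time expansion and main results}\label{sec:time}

We use the model of~\cite{kmp}. Fix \emph{transit times} $\tau\in\Z_+^E$ and a \emph{horizon} $T\in\Z_+$, and put $\T=\{0,\dots,T-1\}$ and $E_T=E\times\T$. For $P\in\paths$ and $\theta\in\T$ with $\theta+\tau(P)<T$, the \emph{temporal path}
\[P_\theta=\{(e,\theta+\tau((P,e))) : e\in P\}\]
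\emph{starts} at time $\theta$ and \emph{arrives} at time $\theta+\tau(P)$. A \emph{flow over time} assigns nonnegative values to temporal paths so that each $(e,\theta)\in E_T$ carries at most $c(e)$. Such a flow never waits. A \emph{cut over time} is a set $C\subseteq E_T$ meeting all temporal paths. Its capacity $\sum_{(e,\theta)\in C}c(e)$ bounds the total value of every flow over time.

A \emph{temporally repeated flow} takes a static flow $x$ and sends $x(P)$ along every temporal copy of every path $P$. The largest value of such a flow is $\val(T)$.

\begin{theorem}[Abstract max flow/min cut for all horizons]\label{thm:main}
For a path system $(E,\paths)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The minimal paths form an abstract network.
\item[(b)] For all $c$, $\tau$, and $T$, some temporally repeated flow is a maximum flow over time.
\item[(c)] For all $c$, $\tau$, and $T$, there is a flow over time $x$, integral if $c$ is, such that for every $\theta\in\{0,\dots,T\}$ each of the following equals $\val(\theta)$: the amount of $x$ arriving before time $\theta$, the amount of $x$ starting at time $T-\theta$ or later, and the minimum capacity of a cut over time for the horizon $\theta$.
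\end{enumerate}
Every abstract network satisfies (a).
\end{theorem}

The min-max theorem of~\cite{kmp} corresponds to $\theta=T$ in (c).

\begin{example}
Take the paths $(e,a)$ and $(b,e)$, with unit capacities, $\tau(a)=\tau(b)=1$, $\tau(e)=0$, and $T=2$. The two temporal paths are disjoint, but $\val(2)=1$. So even a totally unimodular incidence matrix is no substitute for switching.
\end{example}

\subsubsection{Several terminals}
An abstract network \emph{with terminals} has disjoint sets $S^+,S^-\subseteq E$ of \emph{sources} and \emph{sinks} such that every path starts at a source, ends at a sink, and contains no other element of $S=S^+\cup S^-$. Any abstract network can be given terminals by placing a new element $s$ before, and a new element $t$ after, each path. We give these \emph{dummy terminals} transit time $0$ and an integer capacity larger than $(T+1)c(E)$.

A \emph{trajectory} $\Gamma$ consists of a path $P=(e_1,\dots,e_m)$, a \emph{release time} $\rho\in\T$, entry times $\theta_1,\dots,\theta_m\in\T$, and a \emph{deadline} $\delta\in\T$, with
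\[\rho\le\theta_1,\qquad \theta_i+\tau(e_i)\le\theta_{i+1}\quad(i<m),\qquad \theta_m+\tau(e_m)\le\delta.\]
It contains the elements $(e_i,\theta_i)$ of $E_T$. We always write $s=e_1$ and $t=e_m$ for its terminals. It is \emph{direct} if $\theta_{i+1}=\theta_i+\tau(e_i)$ for all $i<m$, that is, if it follows a temporal path.

A \emph{trajectory flow} $x$ assigns nonnegative values to trajectories and respects the capacities on $E_T$. It is \emph{direct} if it uses only direct trajectories. Its \emph{boundary} $b_x\in\R_+^{S\times\T}$ records the amount $b_x(s,\rho)$ with source $s$ and release time $\rho$, and the amount $b_x(t,\delta)$ with sink $t$ and deadline $\delta$. Given costs $k\in\R_+^E$, one unit on a trajectory along $P$ costs $k(P)$.

\begin{theorem}[Waiting is unnecessary]\label{thm:wait}
Let $x$ be a trajectory flow in an abstract network with terminals, and let $k\in\R_+^E$. There is a direct trajectory flow $x'$ with $b_{x'}=b_x$ and no larger cost. If $c$ is integral, $x'$ can be chosen as a convex combination of integral direct trajectory flows whose boundaries lie between $\lfloor b_x\rfloor$ and $\lceil b_x\rceil$.
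\end{theorem}

A \emph{window} is a vector $\omega\in\{0,\dots,T\}^S$. A trajectory is \emph{inside} $\omega$ if $\rho\ge\omega(s)$ and $\delta<\omega(t)$. Let $o(\omega)$ be the maximum weight of a static flow when a path $P$ from $s$ to $t$ has weight $\omega(t)-\omega(s)-\tau(P)$. For $b\in\R_+^{S\times\T}$ put
\[b[\omega]=\sum_{s\in S^+}\sum_{\rho\ge\omega(s)}b(s,\rho)-\sum_{t\in S^-}\sum_{\delta\ge\omega(t)}b(t,\delta).\]

\begin{theorem}[Abstract transshipments over time]\label{thm:windows}
Consider an abstract network with terminals.
\begin{enumerate}
\item[(i)] For every chain of windows $\omega_1\ge\dots\ge\omega_m$ there is a direct trajectory flow $x$, integral if $c$ is, with $b_x[\omega_i]=o(\omega_i)$ for all $i$. Moreover, $o$ is submodular.
\item[(ii)] Let $b\in\R_+^{S\times\T}$ have the same total on sources and on sinks. Then $b$ is the boundary of a trajectory flow if and only if $b[\omega]\le o(\omega)$ for all windows $\omega$. In that case it is the boundary of a direct flow, which can be chosen integral if $b$ and $c$ are.
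\end{enumerate}
\end{theorem}

In the algorithmic result, a temporally repeated flow is represented by its static flow, and a cut by one time interval per element.

\begin{theorem}[Computation]\label{thm:algo}
Let an abstract network be given by a membership oracle, with rational capacities and $T\ge1$.
\begin{enumerate}
\item[(i)] A combinatorial algorithm finds a maximum flow over time, integral if $c$ is, and a minimum cut over time. It uses $O(n\log(nT))$ classical maximum flow computations on $O(n)$ nodes, $O(n^4\log(nT))$ oracle calls, and a number of further operations polynomial in $n$ and $\log T$. In particular, it solves the maximum abstract flow problem in strongly polynomial time.
\item[(ii)] For arbitrary $T$, such a flow and cut can be found in strongly polynomial time. The criterion of Theorem~\ref{thm:windows}(ii) can also be tested in strongly polynomial time when $b$ is given by its nonzero entries.
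\end{enumerate}
\end{theorem}

\section{The structure of abstract networks}\label{sec:structure}

We first show that switching can be made to respect the order of both paths.

\begin{lemma}\label{lem:order}
In an abstract network, for all $P,Q\in\paths$ and $e\in P\cap Q$, some path is a subsequence of $[P,e]$ followed by $(e,Q)$.
\end{lemma}
\begin{proof}
List $[P,e]$ in the order of $P$, and then $(e,Q)\setminus[P,e]$ in the reverse of the order of $Q$. Give the $i$th element weight $2^i$, so that each element outweighs all earlier ones together. Let $R$ be a lightest path inside $[P,e]\cup[e,Q]$.

Let $a\in R\cap[P,e]$. If some $b\in(R,a)$ were not in $[P,a]$, then $P\times_aR$ would be lighter than $R$: it loses $b$ and gains only elements listed before $b$. Hence $R$ begins with a subsequence of $[P,e]$ and continues in $(e,Q)\setminus[P,e]$. If two elements of this second part satisfied $a<_Rb$ and $b<_Qa$, then $R\times_aQ$ would be lighter for the same reason.\qed
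\end{proof}

The path in Lemma~\ref{lem:order} can be replaced by a minimal subsequence. This proves the last sentence of Theorem~\ref{thm:main}. The next lemma is a substitute for shortest path potentials.

\begin{lemma}\label{lem:labels}
Consider an abstract network with terminals and $\paths\ne\emptyset$. Let $w\in\R_+^E$ and $L=\min_{P\in\paths}w(P)$. There are labels $\alpha(e)\in\R_+\cup\{\infty\}$, zero on sources, such that for all $e\in P\in\paths$,
\begin{equation}\label{eq:succ}
\alpha(e)+w(e)<L\quad\Longrightarrow\quad\alpha(f)\le\alpha(e)+w(e)\ \text{ for some }f\in(e,P).
\end{equation}
For every path $P$, the intervals $[\alpha(e),\alpha(e)+w(e))$ with $e\in P$ cover $[0,L)$. The finite labels are sums of weights. The labels and a shortest path can be found in strongly polynomial time with at most $2n$ oracle calls.
\end{lemma}
\begin{proof}
Write $\beta=\alpha+w$. The covering statement follows from~\eqref{eq:succ}: for $\lambda\in[0,L)$, the last $e\in P$ with $\alpha(e)\le\lambda$ has $\beta(e)>\lambda$.

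Label each source $s$ with $\alpha(s)=0$ and put $B(s)=\{s\}$. Let $U$ always denote the set of unlabeled elements, which have $\alpha=\infty$. Repeatedly choose a labeled, unprocessed element $e$ with smallest $\beta(e)$ and process it as follows. As long as the oracle finds a path $R\subseteq B(e)\cup U$, stop the whole procedure if $R\subseteq B(e)$. Otherwise take the first $f\in R\cap U$, and set $\alpha(f)=\beta(e)$ and $B(f)=[R,f]$.

Throughout, $w(B(f))\le\beta(f)$, and elements are processed in nondecreasing order of $\beta$. Suppose that the processing of $e$ has been completed and $e\in P$. By switching, $B(e)\cup(e,P)$ contains a path. Hence $(e,P)\not\subseteq U$, so some $f\in(e,P)$ has $\alpha(f)\le\beta(e)$.

Paths are finite and start at labeled elements, so the procedure must stop, say at $e^*$ with the path $R$. Then~\eqref{eq:succ} holds with $\beta(e^*)$ in place of $L$. The covering statement now gives $L\ge\beta(e^*)\ge w(R)\ge L$. Each oracle call labels an element or ends the processing of one.\qed
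\end{proof}

To switch trajectories, we give each element $e$ two \emph{ports}, an entrance $e^-$ and an exit $e^+$. A trajectory is \emph{at} both $e_i^+$ and $e_{i+1}^-$ at all times from $\theta_i+\tau(e_i)$ to $\theta_{i+1}$. It is at $s^-$ from $\rho$ to $\theta_1$, and at $t^+$ from $\theta_m+\tau(t)$ to $\delta$.

Suppose that $\Gamma$ is at a port $v$ at time $\theta$, and $\Gamma'$ is at $v$ at time $\theta'\ge\theta$. Their \emph{splice at $v$} consists of the release time and timed elements of $\Gamma$ before $v$, followed by the timed elements and deadline of $\Gamma'$ after $v$.

\begin{lemma}\label{lem:splice}
A splice becomes a trajectory after deleting some, possibly none, of its non-terminal elements.
\end{lemma}
\begin{proof}
The splice satisfies the timing inequalities, and deleting elements preserves them. By Lemma~\ref{lem:order}, some subsequence of its elements is a path. This path retains the only source and the only sink of the splice.\qed
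\end{proof}

\section{Constructing flows for many windows at once}\label{sec:construct}

In this section we assume Theorem~\ref{thm:wait}. We work in an abstract network with terminals, and call $C\subseteq E_T$ a \emph{cut for $\omega$} if it meets every trajectory inside the window $\omega$.

\begin{lemma}\label{lem:cut}
The minimum capacity of a cut for $\omega$ is $o(\omega)$. Every trajectory flow $x$ satisfies $b_x[\omega]\le o(\omega)$.
\end{lemma}
\begin{proof}
One unit on a trajectory contributes $1$ to $b_x[\omega]$ if the trajectory is inside $\omega$, and at most $0$ otherwise. So the second statement follows from the first.

Add $\omega(s)$ to the transit time of each source $s$, and $T-\omega(t)$ to that of each sink $t$. Shift release times and entry times at $s$ back by $\omega(s)$, and deadlines at $t$ forward by $T-\omega(t)$. This identifies the trajectories inside $\omega$ with all trajectories of the new instance, and $o(\omega)$ with its $\val(T)$. We work in the new instance. A temporally repeated flow shows that each cut has capacity at least $\val(T)$.

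Let $y$ be an optimal dual solution of~\eqref{eq:static}. Take the labels of Lemma~\ref{lem:labels} for $w=\tau+y$, so that $L\ge T$. For $u\in[0,1)$ put
\begin{equation}\label{eq:cut}
C_u=\{(e,\theta)\in E_T : \alpha(e)\le\theta+u<\alpha(e)+y(e)\}.
\end{equation}
On a given trajectory, let $(e,\theta)$ be the last element with $\alpha(e)\le\theta+u$; the source has this property. If $(e,\theta)\notin C_u$, then $\alpha(e)+w(e)\le\theta+\tau(e)+u<T$. By~\eqref{eq:succ}, a later element $(f,\theta')$ has $\alpha(f)\le\theta+\tau(e)+u\le\theta'+u$, a contradiction. So every $C_u$ is a cut. Its capacity, averaged over $u$, is at most $c\cdot y=\val(T)$.\qed
\end{proof}

Next we decompose dual solutions in the time expansion into cuts for windows. For $y\in\R_+^{E_T}$, let $y(\Gamma)$ be the sum of $y$ over the elements of $\Gamma$, and put $c\cdot y=\sum_{(e,\theta)}c(e)y(e,\theta)$.

\begin{lemma}\label{lem:layers}
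Let $y\in\R_+^{E_T}$ and let $p:S\times\T\to[0,\Lambda]$ be nonincreasing in time. Suppose that $p(s,\rho)+y(\Gamma)\ge p(t,\delta)$ for every trajectory $\Gamma$. Define windows by $\omega_\lambda(v)=|\{\theta\in\T : p(v,\theta)>\lambda\}|$. Then
\[c\cdot y\ge\int_0^\Lambda o(\omega_\lambda)\,d\lambda.\]
\end{lemma}
\begin{proof}
We may assume that there is a trajectory. Write each trajectory as a sequence consisting of a symbol $\langle s,\rho\rangle$, its elements in $E_T$, and a symbol $\langle t,\delta\rangle$. By Lemma~\ref{lem:splice}, these sequences form an abstract network with the symbols as terminals. Use the weights $y$ on $E_T$, $p(s,\rho)$ on $\langle s,\rho\rangle$, and $\Lambda-p(t,\delta)$ on $\langle t,\delta\rangle$. Then $L\ge\Lambda$ in Lemma~\ref{lem:labels}.

Let $\lambda\in[0,\Lambda)$. A trajectory inside $\omega_\lambda$ satisfies $p(s,\rho)\le\lambda<p(t,\delta)$. The interval of $\langle s,\rho\rangle$ is $[0,p(s,\rho))$. Since $\langle t,\delta\rangle$ has no successor, \eqref{eq:succ} shows that its label is at least $p(t,\delta)$. So neither interval contains $\lambda$. Hence the elements of $E_T$ whose intervals contain $\lambda$ form a cut for $\omega_\lambda$, which has capacity at least $o(\omega_\lambda)$. Integrate over $\lambda$.\qed
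\end{proof}

\begin{proof}[of Theorem~\ref{thm:windows}]
(i) Put $p(v,\theta)=|\{i:\omega_i(v)>\theta\}|$ and $\Lambda=m$. The window of Lemma~\ref{lem:layers} for $\lambda\in[i-1,i)$ is then $\omega_i$. Consider the linear program that maximizes
\[\sum_i b_x[\omega_i]=\sum_\Gamma\big(p(t,\delta)-p(s,\rho)\big)\,x(\Gamma)\]
over all trajectory flows. By Lemma~\ref{lem:layers}, each dual solution has value at least $\sum_io(\omega_i)$. By Lemma~\ref{lem:cut}, an optimal flow therefore has $b_x[\omega_i]=o(\omega_i)$ for all $i$. Theorem~\ref{thm:wait} makes this flow direct and, for integral $c$, a convex combination of integral direct flows. Each of these satisfies the inequalities of Lemma~\ref{lem:cut}, and hence satisfies them with equality for all $\omega_i$.

For submodularity, choose such a flow for the chain $\omega\vee\omega'\ge\omega\wedge\omega'$. Since $b_x[\cdot]$ is a sum of functions of single coordinates,
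\[o(\omega\vee\omega')+o(\omega\wedge\omega')=b_x[\omega]+b_x[\omega']\le o(\omega)+o(\omega').\]

(ii) Necessity is Lemma~\ref{lem:cut}, and the last sentence follows from Theorem~\ref{thm:wait}. Suppose that $b$ is not a boundary. Farkas' lemma gives $y\ge0$ and $p:S\times\T\to\R$ with $p(s,\rho)+y(\Gamma)\ge p(t,\delta)$ for all $\Gamma$ and
\[c\cdot y<\sum_{t,\delta}b(t,\delta)p(t,\delta)-\sum_{s,\rho}b(s,\rho)p(s,\rho).\]
A trajectory remains one if its release time is lowered or its deadline is raised. So we may replace $p(s,\rho)$ by $\min_{\rho'\le\rho}p(s,\rho')$ and $p(t,\delta)$ by $\max_{\delta'\ge\delta}p(t,\delta')$. This makes $p$ nonincreasing in time. As the two totals of $b$ agree, we may also add a constant so that $p$ takes values in some $[0,\Lambda]$. The right-hand side above then equals $\int_0^\Lambda b[\omega_\lambda]\,d\lambda$. By Lemma~\ref{lem:layers}, $b[\omega_\lambda]>o(\omega_\lambda)$ for some $\lambda$.\qed
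\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, (a)$\Rightarrow$(c)$\Rightarrow$(b)]
Assume (a). Keeping only the minimal paths does not change $\val$. Add dummy terminals to this abstract network and apply Theorem~\ref{thm:windows}(i) to the following chain of pairs $(\omega(s),\omega(t))$:
\[(T,T)\ge(T-1,T)\ge\dots\ge(0,T)\ge(0,T-1)\ge\dots\ge(0,0).\]
We have $o(0,\theta)=o(T-\theta,T)=\val(\theta)$. So we obtain a flow over time, integral if $c$ is, in which at least $\val(\theta)$ arrives before $\theta$ and at least $\val(\theta)$ starts at $T-\theta$ or later.

For the horizon $\theta$, Lemma~\ref{lem:cut} gives a set of capacity $\val(\theta)$ meeting all trajectories. Its capacity is too small for it to contain a dummy element. It meets every temporal path of the original system, because such a path, with dummy terminals added, contains a trajectory along a minimal subsequence. This cut and its translate by $T-\theta$ bound the two amounts from above. Thus (c) holds. Taking $\theta=T$ in (c) gives (b).\qed
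\end{proof}

\section{Waiting at intermediate elements}\label{sec:wait}

We now prove Theorem~\ref{thm:wait}. We show that the trajectories allowed by complementary slackness form a classical network, and then remove waiting from that network by rearranging cuts.

Put $b=b_x$ and delete all elements of capacity zero. The flows $x'$ permitted by the theorem, apart from the cost condition, form a compact set that does not depend on $k$. By a limit argument we may therefore assume $k>0$.

Let $x^*$ be a cheapest trajectory flow with boundary $b$. Linear programming duality gives $y\in\R_+^{E_T}$ and $p\in\R^{S\times\T}$ with
\begin{equation}\label{eq:dual}
p(s,\rho)+k(P)+y(\Gamma)\ge p(t,\delta)
\end{equation}
for each trajectory $\Gamma$, where $P$ is its path. Call $\Gamma$ \emph{tight} if equality holds. A trajectory flow with boundary $b$ is cheapest if and only if it uses only tight trajectories and saturates every $(e,\theta)$ with $y(e,\theta)>0$. The \emph{level} of a tight trajectory at a port is $p(s,\rho)$ plus the sum of $k+y$ over its elements before that port.

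\begin{lemma}\label{lem:tight}
Let tight trajectories $\Gamma$ and $\Gamma'$ be at a port $v$ at times $\theta\le\theta'$, with levels $\lambda$ and $\lambda'$. Then $\lambda\ge\lambda'$. If $\lambda=\lambda'$, their splice at $v$ is a tight trajectory.
\end{lemma}
\begin{proof}
Evaluated on the splice, the left side of~\eqref{eq:dual} minus the right side is $\lambda-\lambda'$. Deleting an element strictly lowers this quantity, because $k>0$. Apply Lemma~\ref{lem:splice} and~\eqref{eq:dual}.\qed
\end{proof}

\subsubsection{The tight network}
The nodes of a digraph $N$ are the pairs $(v,\theta)$ such that some tight trajectory is at the port $v$ at time $\theta$. By Lemma~\ref{lem:tight}, each node has a unique level. A \emph{block} is the set of all nodes with a given port and level. The times of a block form an interval, as one sees by splicing trajectories through its earliest and latest nodes. We order each block by time. There are three kinds of arcs:
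\begin{itemize}
\item \emph{waiting arcs} $(v,\theta)\to(v,\theta+1)$ inside a block;
\item \emph{links} $(f^+,\theta)\to(g^-,\theta)$, if a tight trajectory in which $g$ directly follows $f$ is at these ports at time $\theta$;
\item \emph{traversal arcs} $(e^-,\theta)\to(e^+,\theta+\tau(e))$, if a tight trajectory contains $(e,\theta)$.
\end{itemize}
Waiting arcs and links have bounds $[0,\infty)$. A traversal arc is \emph{forced}, with both bounds equal to $c(e)$, if $y(e,\theta)>0$. Otherwise it is \emph{free}, with bounds $[0,c(e)]$. Put supplies $b(s,\rho)$ at $(s^-,\rho)$ and demands $b(t,\delta)$ at $(t^+,\delta)$. Then $x^*$ gives a feasible flow in $N$. In particular, every $(e,\theta)$ with $y(e,\theta)>0$ has a traversal arc.

The digraph $N$ is acyclic, since traversal arcs raise the level and the other arcs preserve it and form no cycle. Every directed path from a node with positive supply to a node with positive demand describes a tight trajectory. To see this, start with a tight trajectory that has the right source and release time. For each successive arc, splice with a tight trajectory that defines this arc; for a waiting arc, use one that is at its head. Finally, splice with one that has the right sink and deadline. Lemma~\ref{lem:tight} applies at every step. Thus each feasible flow in $N$ decomposes into a cheapest trajectory flow with boundary $b$.

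Let $N_0$ arise from $N$ by deleting all waiting arcs except those at entrances of sources and exits of sinks. Paths in $N_0$ describe direct trajectories.

\begin{lemma}\label{lem:sort}
The network $N_0$ has a feasible flow.
\end{lemma}
\begin{proof}
For a node set $W$, let $\kappa(W)$ be the sum of the upper bounds of arcs leaving $W$, minus the lower bounds of arcs entering $W$, minus the net supply in $W$. By Hoffman's circulation theorem~\cite[Chapter~11]{schrijver}, a feasible flow exists if and only if $\kappa(W)\ge0$ for all $W$.

Suppose that $\kappa(W)<0$ in $N_0$. Then no link and no waiting arc of $N_0$ leaves $W$. Define $W'$ by replacing, in each block, the nodes of $W$ by the same number of latest nodes. This does not raise the number of chosen nodes in any initial segment of a block, and does not lower it in any final segment. We show that $\kappa(W')$ in $N$ is at most $\kappa(W)$ in $N_0$, which contradicts the feasibility of $N$.

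\emph{Waiting arcs and supplies.} No waiting arc leaves $W'$. In blocks at entrances of sources and exits of sinks, $W$ is already a final segment. So $W$ and $W'$ have the same net supply.

\emph{Links.} Let a link join a block $A$ at $f^+$ to a block $B$ at $g^-$. Take a tight trajectory through the earliest node of $A$, and splice it at $f^+$ with one defining the link. Splice the result at $g^-$ with one through the latest node of $B$. We get a tight trajectory that is at both ports from the earliest time of $A$ to the latest time of $B$. So the links from $A$ to $B$ match, in order, an initial segment $A_0$ of $A$ with a final segment $B_0$ of $B$. As none of them leaves $W$,
\[|W'\cap A_0|\le|W\cap A_0|\le|W\cap B_0|\le|W'\cap B_0|.\]
Since $W'$ meets both $A_0$ and $B_0$ in final segments, none of them leaves $W'$.

\emph{Traversal arcs.} Let $(e^-,\theta)$ and $(e^-,\theta')$ lie in one block $A$, with $\theta<\theta'$, and let the latter be the tail of a traversal arc. Splicing gives a tight trajectory that is at $e^-$ at time $\theta$ and enters $e$ at time $\theta'$. Letting it enter $e$ at time $\theta$ instead gives another trajectory. By~\eqref{eq:dual}, $y(e,\theta)\ge y(e,\theta')$, and in case of equality the new trajectory is tight. Hence the tails of forced arcs form an initial segment $A_1$ of $A$, and the tails of all traversal arcs form an initial segment $A_2\supseteq A_1$. Symmetrically, in a block $B$ at $e^+$, the heads of forced arcs and the heads of all traversal arcs form final segments $B_1\subseteq B_2$.

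A free arc raises the level by exactly $k(e)$. So we pair the block $A$ of level $\lambda$ at $e^-$ with the block $B$ of level $\lambda+k(e)$ at $e^+$, allowing either to be empty. The free arcs match $A_2\setminus A_1$ with $B_2\setminus B_1$ in order. A forced arc contributes $c(e)$ to $\kappa(W)$ if its tail is in $W$, plus $-c(e)$ if its head is in $W$. Thus the contribution of all traversal arcs of $e$ is $c(e)$ times the sum, over all pairs $(A,B)$, of
\[\Phi(W)=|W\cap A_1|-|W\cap B_1|+|\{\text{free arcs from $A\cap W$ to $B\setminus W$}\}|.\]
We have
\[\Phi(W)\ge\max\big\{|W\cap A_1|-|W\cap B_1|,\ |W\cap A_2|-|W\cap B_2|\big\}.\]
For $W'$ this holds with equality, because the free arcs with tail in $W'$ and those with head in $W'$ form nested sets. Passing from $W$ to $W'$ raises neither term of the maximum. Hence $\Phi(W')\le\Phi(W)$, as required.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:wait}]
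A path decomposition of the flow from Lemma~\ref{lem:sort} is a cheapest trajectory flow with boundary $b$, and it is direct. Let $c$ be integral. Represent supplies and demands by arcs from and to one extra node, with bounds $\lfloor b\rfloor$ and $\lceil b\rceil$. The resulting circulation polytope is integral, so our flow is a convex combination of integral circulations. Decompose each of them integrally into paths, and let $x'$ be the corresponding convex combination.\qed
\end{proof}

\section{The switching property is necessary}\label{sec:necessity}

We now prove (b)$\Rightarrow$(a) in Theorem~\ref{thm:main}. Call a path system \emph{good} if, for all integral $c$, $\tau$, and $T$, no flow over time has value above $\val(T)$. Three operations preserve this property.
\begin{itemize}
\item \emph{Restricting} to the paths inside $F\subseteq E$. Give the other elements capacity $0$.
\item \emph{Contracting} an element $f$ that is not a path by itself, that is, deleting it from every path. Give $f$ transit time $0$ and capacity $T\,c(E-f)$.
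\item Keeping only the family $\C(\paths)$ of paths that are inclusionwise minimal as sets. This leaves $\val$ unchanged.
\end{itemize}

\begin{lemma}\label{lem:sync}
In a good system, let $P$ and $Q$ be shortest paths for $w\in\Z_+^E$, and let $e\in P\cap Q$ with $w(e)>0$. Then $w((P,e))=w((Q,e))$.
\end{lemma}
\begin{proof}
Take $\tau=w-\chi_e$ and $T=w(P)$. Give $e$ capacity $1$ and all other elements capacity $2$. Each path of positive weight in~\eqref{eq:static} has weight $1$ and contains $e$, so $\val(T)\le1$. If $P_0$ and $Q_0$ entered $e$ at different times, each could carry one unit.\qed
\end{proof}

Two members of $\C(\paths)$ in a good system cannot be different orders of the same set. Indeed, restrict to that set and apply Lemma~\ref{lem:sync} with distinct powers of two as weights. So $\C(\paths)$ is a \emph{clutter}: no path is a subset of another path.

\begin{lemma}\label{lem:detour}
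In a good clutter, let $Q\ne R$ be paths with $R\subseteq Q+f$, so that $f\in R\setminus Q$. Let $e\in Q$.
\begin{enumerate}
\item[(i)] If $e\in(R,f)$, then $(R,e)=(Q,e)$. If $e\in(f,R)$, then $(e,R)=(e,Q)$. In both cases, $[R,e]\subseteq[Q,e]+f$ and $[e,R]\subseteq[e,Q]+f$.
\item[(ii)] If $e\notin R$, then $(R,f)\subseteq(Q,e)$ and $(f,R)\subseteq(e,Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict to $Q+f$. Weight $Q$ by distinct powers of two, using the largest ones on $Q\setminus R$, and put $w(f)=w(Q\setminus R)$. Then $w(R)=w(Q)$. Any other path contains $f$ and an element of $Q\setminus R$, and so is longer. For $e\in Q\cap R$, Lemma~\ref{lem:sync} gives $w((R,e))=w((Q,e))$, and hence also $w((e,R))=w((e,Q))$. Distinct subsets of $Q$ have distinct weights. This gives the equalities in (i), and the inclusions follow.

For (ii), let $g\in(R,f)$. Then $e\notin(R,g)=(Q,g)$, so $g<_Qe$. The case $g\in(f,R)$ is symmetric.\qed
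\end{proof}

\begin{lemma}\label{lem:clutter}
Every good clutter is an abstract network.
\end{lemma}
\begin{proof}
Call $(P,Q,e)$ a \emph{violation} if $e\in P\cap Q$ and $[P,e]\cup[e,Q]$ contains no path. Take a counterexample with $|E|$ minimum. By restriction, the two paths of \emph{every} violation have union $E$. Choose a violation $(P,Q,e)$ for which $F=[P,e]\cup[e,Q]$ is smallest.

\begin{claim}
Let $f\ne e$ be such that $F+f$ contains no path. If $f\in P$, then $f\notin Q$ and there is a path $R_f$ with $f\in R_f\subseteq(Q+f)-e$. The same holds with $P$ and $Q$ exchanged.
\end{claim}

To prove the claim, contract $f$ and keep the inclusionwise minimal paths. This gives a smaller good clutter, hence an abstract network. It has paths $P''-f$ and $Q''-f$, where $P''\subseteq P+f$ and $Q''\subseteq Q+f$ are original paths. Suppose that both contain $e$. By Lemma~\ref{lem:detour}(i), or trivially if $P''=P$, we have $[P'',e]\subseteq[P,e]+f$. Likewise $[e,Q'']\subseteq[e,Q]+f$. Switching in the smaller network then gives an original path inside $F+f$, which is impossible. So $P''$ or $Q''$ avoids $e$. If $f\in P$, then $P''=P$. Hence $Q''$ avoids $e$, and we take $R_f=Q''$. The other case is symmetric, and the claim follows.

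Suppose that $f\in(P,e)$. The claim applies, and Lemma~\ref{lem:detour}(ii) gives $(f,R_f)\subseteq(e,Q)$. Then $[P,f]\cup[f,R_f]\subseteq F-e$, so $(P,R_f,f)$ is a smaller violation. Hence $(P,e)$ is empty, and by symmetry so is $(e,Q)$. Thus $F=\{e\}$, and both paths have at least two elements. Since $e$ is first in $P$ and last in $Q$, Lemma~\ref{lem:detour}(i) rules out $|P\setminus Q|=1$ and $|Q\setminus P|=1$. So $|P|,|Q|\ge3$.

Now each pair $\{e,f\}$ is a proper subset of $P$ or $Q$, and so contains no path. The claim therefore applies to every $f\ne e$, and in particular $P\cap Q=\{e\}$. Let $a$ be the second element of $P$ and $b$ the second to last element of $Q$. By Lemma~\ref{lem:detour}(ii), $a$ is last in $R_a$ and $b$ is first in $R_b$. The triple $(R_b,Q,b)$ is a violation, because $[R_b,b]\cup[b,Q]=\{b,e\}$. Hence $R_b\cup Q=E$, and so $a\in R_b$. Lemma~\ref{lem:detour}(i) gives $(a,R_b)=(a,P)\ne\emptyset$. Thus $[R_b,a]\cup[a,R_a]$ is a proper subset of $R_b$, and $(R_b,R_a,a)$ is a violation. But $e\notin R_a\cup R_b$, a contradiction.\qed
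\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, (b)$\Rightarrow$(a)]
By Lemma~\ref{lem:clutter}, $\C=\C(\paths)$ is an abstract network. It remains to show that every path has a subsequence in $\C$, for then $\C$ is the family of minimal paths. Suppose that $P$ has none. Restrict to $P$ and rename the elements so that $P=(1,\dots,n)$. No member of $\C$ is then increasing.

Inductively, call $i$ \emph{heavy} if there is $R_i\in\C$ containing $i$ such that $(R_i,i)$ consists of heavy elements smaller than $i$. Otherwise call $i$ \emph{light}. Every path in $\C$ contains a light element. If not, choose $R\in\C$ consisting of heavy elements with $\sum_{i\in R}2^i$ minimum. There are $j>i$ with $j<_Ri$. Then $R_i\times_iR$ consists of heavy elements, loses $j$, and gains only elements smaller than $j$. This contradicts the choice of $R$.

Put $\tau(i)=2^i$ and $T=\tau(P)+1$. Let $c(i)=2^i$ if $i$ is light, and $c(i)=2^{n+1}$ if $i$ is heavy. Take a temporally repeated flow of value $\val(T)$ that uses only paths of $\C$. Its static flow has total value at most the sum of the light capacities, which is below $2^{n+1}$. So no heavy element is ever saturated.

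The temporal path $P_0$ enters a light element $i$ at a time below $2^i$. Any $R\in\C$ that enters $i$ at this time has only smaller elements before $i$, and one of them is light. These paths together carry at most $\sum_{j<i}2^j<c(i)$. Thus no element of $P_0$ is saturated, and we can add flow on $P_0$. This contradicts (b).\qed
\end{proof}

\section{Computing a maximum abstract flow over time}\label{sec:algo}

We assume $\paths\ne\emptyset$, add dummy terminals $s$ and $t$, and count them in $n$. It suffices to find an optimal pair $(x,y)$ for $(\tau,T)$ with $y$ integral, and with $x$ integral if $c$ is. Repeating $x$ then gives a maximum flow over time. The labels for $\tau+y$ are integral or infinite, so the sets in~\eqref{eq:cut} all coincide and form a minimum cut.

Our first tool rounds the data together with the dual solution. For $u\in[0,1)$ and an interval $I$, write $N_u(I)=|I\cap(\Z+u)|$.

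\begin{lemma}\label{lem:round}
Let $(x,y)$ be an optimal pair for real nonnegative data $(\tau,T)$. Let $\alpha$ be the labels for $w=\tau+y$, with infinite labels replaced by $0$. Put $T_u=N_u([0,T))$ and
\begin{align*}
\tau_u(e)&=N_u\big([\alpha(e),\,\alpha(e)+\tau(e))\big),\\
y_u(e)&=N_u\big([\alpha(e)+\tau(e),\,\alpha(e)+w(e))\big).
\end{align*}
Then $(x,y_u)$ is an optimal pair for $(\tau_u,T_u)$ for every $u\in[0,1)$.
\end{lemma}
\begin{proof}
The covering statement of Lemma~\ref{lem:labels} gives $\tau_u(P)+y_u(P)\ge T_u$ for every path. So the duality gap $c\cdot y_u-\sum_P(T_u-\tau_u(P))x(P)$ is nonnegative. The average of $N_u(I)$ over $u$ is the length of $I$, so the gap has average zero. As a right-continuous step function of $u$, it vanishes everywhere.\qed
\end{proof}

Note that the integral entries of $(\tau,T)$ are not changed by this rounding. If all numbers involved are multiples of $1/(n+1)$, it suffices to try the $n+1$ values of $u$ that are such multiples.

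\begin{lemma}\label{lem:step}
Let $\tau\ge1$ and $T$ be integral, and let $(x,y)$ be an optimal pair with $y$ integral. For any $e\in E$, an optimal pair for $(\tau-\chi_e,T)$ with integral dual can be computed by one classical maximum flow computation and $O(n^2)$ applications of Lemma~\ref{lem:labels}. If $c$ and $x$ are integral, so is the new flow.
\end{lemma}
\begin{proof}
Put $w=\tau+y$ and call a path \emph{tight} if $w(P)=T$. Let tight paths $P$ and $Q$ share an element $f$. By Lemma~\ref{lem:order}, each of the two concatenations at $f$ contains a path as a subsequence, and so has weight at least $T$. Their weights sum to $2T$, and $w>0$. Hence both concatenations are themselves tight paths, and $w((P,f))=w((Q,f))$.

Let $D$ be the digraph whose arcs are the consecutive pairs on tight paths. It is acyclic, since the prefix weight increases along arcs. By repeated concatenation, its $s$-$t$-paths are exactly the tight paths.

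To compute $D$, find for each pair $f\ne g$ a shortest path for $w-(\chi_f+\chi_g)/3$, and keep it if it is tight. If some tight path contains $f$ and $g$, the path found is of this kind. If $(f,g)$ is an arc of $D$, the prefix weights force $g$ to follow $f$ directly on that path. So the paths kept contain all arcs of $D$.

Split each element $f$ of $D$ into an arc with upper bound $c(f)$, and with lower bound $c(f)$ if $y(f)>0$. Add a return arc from $t$ to $s$, and leave all arcs other than element arcs uncapacitated. By complementary slackness, the circulations in this network correspond to the optimal flows for $(\tau,T)$. Starting from $x$, one maximum flow computation gives an optimal flow $x'$ that maximizes the amount $\ell$ sent through $e$.

We define a dual direction $z\in\{-1,0,1\}^E$. Put $z=0$ if $e$ is not in $D$, and otherwise $z=\chi_e$ if $e$ is saturated. In the remaining case, let $W$ be the set of nodes reachable from the head of $e$ in the residual network without using $e$. By maximality, $e$ enters $W$. Put $z(f)=1$ if the arc of $f$ leaves $W$, and $z(f)=-1$ if $f\ne e$ enters $W$ and $y(f)>0$. All other entries are zero.

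Only saturated element arcs leave $W$, and every arc other than $e$ that enters $W$ is at its lower bound. A cycle leaves $W$ as often as it enters. So in all three cases $z(P)\ge\chi_e(P)$ for every tight path, with equality if $x'(P)>0$. Moreover, $z$ is supported on saturated elements. Hence $c\cdot z=\ell$.

Let $\varepsilon=1/(n+1)$. Then $y+\varepsilon z$ is dual feasible for $(\tau-\varepsilon\chi_e,T)$. Indeed, it is nonnegative, it satisfies the constraints of tight paths, and all other paths had slack at least $1$. Both objective values increase by $\varepsilon\ell$, so $(x',y+\varepsilon z)$ is an optimal pair for these data. Apply Lemma~\ref{lem:round}. Since $\tau_u(e)$ has average $\tau(e)-\varepsilon$, some $u$ gives $(\tau_u,T_u)=(\tau-\chi_e,T)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:algo}(i)]
Transit times above $T+1$ may be replaced by $T+1$. First assume $\tau\ge1$. Put $\tau^j=\lceil\tau/2^j\rceil$ and $T^j=\lfloor T/2^j\rfloor$. For the first $j$ with $T^j=0$, the pair $(0,0)$ is optimal. Given an optimal pair for $(\tau^{j+1},T^{j+1})$, double the data and the dual solution. To reach $(\tau^j,T^j)$, we must then lower some transit times by one and possibly raise the horizon by one. Lemma~\ref{lem:step} performs the former changes. It also performs the latter, since raising both the horizon and $\tau(t)$ by one changes nothing, after which we can lower $\tau(t)$ again. Each scale thus takes at most $n+1$ steps, and transit times stay positive.

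For general $\tau\ge0$, put $M=n+1$ and solve the problem for the data $(M\tau+\mathbf{1},MT)$. Dividing the dual by $M$ gives an optimal pair for $(\tau+\mathbf{1}/M,T)$. In Lemma~\ref{lem:round}, each element has $\tau_u(f)\ne\tau(f)$ for only a fraction $1/M$ of all $u$. So some $u$ yields an optimal pair for $(\tau,T)$ with integral dual.

There are $O(n\log(nT))$ steps in total, each with $O(n^3)$ oracle calls. The dual variables have polynomial size, since a step changes each by at most one. The capacities are used only in the classical flow computations and path decompositions, which are strongly polynomial.\qed
\end{proof}

To remove the dependence on $T$, we use a theorem of Frank and Tardos~\cite{ft}. Given $a\in\mathbb{Q}^d$ and an integer $K\ge1$, one can compute in strongly polynomial time a vector $\tilde a\in\Z^d$ with $\|\tilde a\|_\infty\le2^{4d^3}K^{d(d+2)}$ such that $a\cdot z$ and $\tilde a\cdot z$ have the same sign for all $z\in\Z^d$ with $\|z\|_1<K$.

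\begin{proof}[of Theorem~\ref{thm:algo}(ii)]
Apply this theorem to $a=(\tau,T)$ with $K=(n+1)^2n!+1$, and run the algorithm of part (i) on $\tilde a$. Let $A$ be the element-path incidence matrix. A static flow that is not optimal for $a$ has a feasible improving direction that is a circuit of $[A\ I]$. Such a circuit can be scaled to have at most $n+1$ nonzero entries, all integers of absolute value at most $n!$. Its effect on the objective is $a\cdot z$ for an integral $z$ with $\|z\|_1<K$, so it also improves the objective for $\tilde a$. Hence the flow we computed is optimal for $a$.

To obtain the dual, scale $c$ to be integral and compute in the same way an optimal flow $x'$ for the capacities $c'=c+(\eta,\eta^2,\dots,\eta^n)$, where $\eta=1/(2\,n!)$. By Cramer's rule, every basis of $[A\ I]$ is nondegenerate for $c'$, and every basis feasible for $c'$ is feasible for $c$. Nondegeneracy implies that the columns used by $x'$ and its slack variables span $\R^n$. So the complementary slackness equations determine a unique optimal dual $y$ for $c'$, which we find by Gaussian elimination. It belongs to an optimal basis for $c'$ and is therefore optimal for $c$. It is integral by Lemma~\ref{lem:round} and uniqueness.

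Finally, the transshipment criterion asks whether the submodular function $o(\omega)-b[\omega]$ is nonnegative. Raising $\omega(s)$ or lowering $\omega(t)$ does not increase $o$. We may therefore assume that $\omega(s)$ is $T$ or a release time with $b(s,\omega(s))>0$, and that $\omega(t)$ is $0$ or satisfies $b(t,\omega(t)-1)>0$. These windows form a product of chains whose total length is at most the number of nonzero entries of $b$. A submodular function on such a lattice can be minimized in strongly polynomial time from its values~\cite[Section~49.3]{schrijver}. Each value $o(\omega)$ is an instance of~\eqref{eq:static}, as in the proof of Lemma~\ref{lem:cut}.\qed
\end{proof}

\section{Conclusion}

For minimal paths, the switching property is equivalent to the optimality of temporally repeated flows. It also yields integral earliest arrival flows and transshipments that never wait, and a strongly polynomial algorithm for each fixed horizon.

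Two algorithmic questions remain. First, we decide the feasibility of a transshipment in strongly polynomial time, but we obtain the transshipment itself from the time expansion. We do not know whether it always has a description of polynomial size, as it does in classical networks~\cite{ht}. Second, Theorem~\ref{thm:algo} covers the weights $T-\tau(P)$. We have not extended it to all of Hoffman's supermodular weights.

\end{document}
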